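# Ranked tree-child networks by cutting and rewiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Lambert and Steel proved three main theorems on ranked tree-child networks: an exact enumeration, limit laws for cherries and tridents, and Poisson approximations for two random walks. We derive all three from one observation: a network is a wiring of small pieces, each with a mirror symmetry. The limit laws, originally proved with two Markov chains, moment recurrences and computer algebra, both follow from one telescoping product.

## 1. The theorems

A *binary phylogenetic network* is a directed acyclic graph with one root, of (in-degree, out-degree) equal to (0,2). Its other vertices are *leaves* (1,0), *tree vertices* (1,2) or *reticulation vertices* (2,1). Edges into reticulation vertices are *reticulation edges*, and all others are *tree edges*. The network is *tree-child* if every non-leaf vertex has an outgoing tree edge.

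In a tree-child network, the reticulation edges form disjoint configurations $u\to h\leftarrow v$, called *reticulations*. Each remaining non-leaf vertex is a *branching*. Branchings and reticulations are the *events*.

A *ranked tree-child network* (RTCN) is a tree-child network with a total order on its events, such that every tree edge leads to a strictly later event or to a leaf. The leaves are labelled $1,\dots,\ell$, where $\ell\ge2$. Isomorphisms must preserve the labels and the order. We write
$$n=\ell-1,$$
which, as we shall see, is the number of events.

The following are Theorems 2.3, 4.2 and 5.2 of [1].

**Theorem A (enumeration).** *Let $T_\ell=\ell!\,n!/2^n$. For $R\subseteq\{1,\dots,n\}$, the number of RTCNs whose reticulations are exactly the events with ranks in $R$ is*
$$T_\ell\prod_{k\in R}(k-1).$$
*In particular there are $T_\ell$ ranked trees. There are ${\ell-1\brack b}T_\ell$ RTCNs with $b$ branchings, where the bracket is an unsigned Stirling number of the first kind.*

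A *cherry* is a branching whose two outgoing tree edges end in leaves. A *trident* is a reticulation whose three outgoing tree edges end in leaves.

**Theorem B (cherries and tridents).** *Let $\kappa_\ell$ and $\chi_\ell$ be the numbers of cherries and tridents in a uniform RTCN with $\ell$ leaves. As $\ell\to\infty$,*
$$\kappa_\ell\xrightarrow{\ d\ }\operatorname{Poisson}(1/4),\qquad \chi_\ell/\ell\xrightarrow{\ \mathbb P\ }1/7.$$

The *downward walk* starts at the root and follows uniformly chosen outgoing edges until it reaches a leaf. The *upward walk* starts at a uniform leaf and follows uniformly chosen incoming edges back to the root. Let $L^\downarrow$ and $L^\uparrow$ be the numbers of tree edges they use.

**Theorem C (random walks).** *In a uniform RTCN, $L^\downarrow$ and $L^\uparrow$ are each a sum of independent Bernoulli variables, with respective parameters*
$$p_k^\downarrow=\frac{2k-1}{k^2},\qquad p_k^\uparrow=\frac{3k-1}{k(k+1)}\qquad(1\le k\le n).$$
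*With $\gamma$ denoting Euler's constant, put*
$$\lambda^\downarrow=2\log\ell+2\gamma-\pi^2/6,\qquad \lambda^\uparrow=3\log\ell+3\gamma-4.$$
*For either walk, as $\ell\to\infty$,*
$$\mathbb EL=\lambda+o(1),\qquad \operatorname{Var}L=\lambda+O(1),\qquad d_{\rm TV}\big(L,\operatorname{Poisson}(\lambda)\big)\to0.$$

## 2. Previous proofs and what is new

**Previous proofs.** Theorem A has two proofs in [1]. One encodes a network backwards in time by nested sets. The other encodes "decorated" networks forwards in time by pairs of subexcedant sequences. Caraceni, Fuchs and Yu [2] gave a slightly simpler recursive construction, which adds a last event and relabels the leaves. They also gave a bijection with pairs consisting of a ranked tree and a permutation.

Theorem B has by far the longest proof. In [1], separate case analyses give one Markov chain for cherries and another for tridents. For cherries, a recurrence for factorial moments is derived, solved, and estimated by induction on the order of the moment. For tridents, two further recurrences are solved by computer algebra. Fuchs, Liu and Yu [3] streamlined the moment estimates and obtained a central limit theorem for tridents, as well as limit laws for other patterns. They also use Markov chains, moment recurrences and computer algebra.

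Theorem C is proved in [1] using both constructions and a Stein–Chen bound. Bienvenu's survey [4] recommends the Stein–Chen method more generally, as a less computational alternative to moments for network statistics.

**What is new.** The statements are known, and the contribution is a shorter proof of all three together.

1. Theorem A becomes a direct count of matchings of half-edges, with no encoding, relabelling or recurrence. Revealing the same matching from the top or from the bottom gives both sampling procedures of [1].
2. Both parts of Theorem B follow from a single product formula, (2) below. It replaces both Markov chains, all the recurrences, the induction and the computer algebra. The constants appear as $\int_0^1x^3\,dx$ and $\int_0^1x^6\,dx$.
3. The two walks in Theorem C are treated by one argument, without the Stein–Chen method.

The large saving is in Theorem B. The known proofs of A and C are already short, and there the gain is fewer constructions and prerequisites rather than fewer lines.

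**Credit.** Matching half-edges is the idea behind the configuration model, and behind the "gates and diagrams" surveyed by Blasiak and Flajolet [5]. Our left–right choices play the role of the decorations of [1]. Writing a pattern count as a sum of indicators is standard. I claim no priority for that step, and I have not compared it with the worked Stein–Chen examples of [4].

Apart from elementary probability, we use only the following textbook fact [6, Theorem 2.4]. Write $(y)_r=y(y-1)\cdots(y-r+1)$.

> **Factorial moment criterion.** If $Y_n$ are nonnegative integer random variables and $\mathbb E(Y_n)_r\to\lambda^r$ for every $r\ge1$, then $Y_n\to\operatorname{Poisson}(\lambda)$ in distribution.

## 3. Proof of Theorem A

Add an edge entering the root from above. Cut this edge and every tree edge in the middle. Call the upper half of a cut edge an *output* and the lower half an *input*. The network falls apart into a lone output (the *stem*), $\ell$ leaves with one input each, and one piece for each event:

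```
              branching        reticulation

   inputs         |             |       |
                  u             u → h ← v
   outputs       / \            |   |   |
```

Every event has one more output than it has inputs, so there are $n=\ell-1$ events.

Fix $R$. Take pieces $P_1,\dots,P_n$ drawn as above, with left and right distinguished, where $P_k$ is a reticulation exactly when $k\in R$. Put the stem before them and the labelled leaves after them. A *wiring* is a bijection that matches each input to an output of something strictly earlier.

Every wiring gives an RTCN once the top edge is erased. Indeed, wires point forwards, so the graph is acyclic and ranked. It has a single root and the required degrees. Each non-leaf vertex carries an output, which becomes a tree edge.

**Lemma 1.** *Each RTCN with reticulation set $R$ comes from exactly $2^n$ wirings.*

*Proof.* The wirings that give a network are obtained by identifying its $k$th event with $P_k$, for every $k$. There are two identifications for each event, mirror images of one another. Given two different systems of identifications, consider the last $k$ at which they differ. They agree on the later pieces and the leaves, so they wire the left output of $P_k$ to different inputs. Hence the $2^n$ wirings are distinct. ∎

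Now count wirings from the top. When $P_k$ is to be attached, there are $k$ free outputs. A branching can be attached in $k$ ways and a reticulation in $k(k-1)$ ways. At the end, the leaves can be attached in $\ell!$ ways. The number of networks is therefore
$$\frac{\ell!}{2^n}\prod_{k\notin R}k\prod_{k\in R}k(k-1)=T_\ell\prod_{k\in R}(k-1).$$
Summing over $R$ with weight $x^{n-|R|}$ gives
$$T_\ell\prod_{k=1}^n(x+k-1)=T_\ell\sum_b{n\brack b}x^b.$$
This proves Theorem A. ∎

**The uniform network.** The $k+k(k-1)=k^2$ ways to attach a $k$th piece are the ordered pairs of free outputs. This gives the following procedure.

> At step $k=1,\dots,n$, choose two of the $k$ free outputs uniformly and independently. If they coincide, attach a branching there. Otherwise attach a reticulation, with its left input on the first and its right input on the second. Finally, attach the leaves in uniformly random order.

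Every wiring, for every $R$, has probability $1/(n!^2\,\ell!)$. By Lemma 1, the resulting RTCN is uniform.

## 4. Proof of Theorem B

Take $c=2$ for cherries and $c=3$ for tridents. Let $A_k$ be the event that $P_k$ has $c$ outputs and that none of them is chosen at steps $k+1,\dots,n$. The number of cherries or tridents is $\sum_k\mathbf 1_{A_k}$.

**Early pieces do not matter.** A given output of $P_k$ avoids all later choices with probability
$$\prod_{m=k+1}^n\Big(1-\frac1m\Big)^2=\Big(\frac kn\Big)^2.\tag{1}$$
Hence $\sum_{k\le\sqrt n}\mathbb P(A_k)\le n^{-1/2}$, and it suffices to study
$$Y=\sum_{\sqrt n<k\le n}\mathbf 1_{A_k}.$$

**The product formula.** Let $p(m)$ be the probability that two uniform choices among $m$ outputs produce a piece with $c$ outputs. This is $1/m$ for $c=2$ and $1-1/m$ for $c=3$. In both cases $p(m)\sim m^{c-3}$.

Fix $r\ge1$, take $n>(cr)^2$, and let $K$ be a set of $r$ integers in $(\sqrt n,n]$. Put
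$$s_m=c\cdot\#\{k\in K:k<m\},$$
so that $s_m<m$ for all $m$. All the $A_k$ with $k\in K$ occur exactly when, at every step $m$:

- both choices avoid the $s_m$ outputs of the pieces $P_k$ with $k\in K$ and $k<m$;
- if $m\in K$, the new piece has $c$ outputs.

Given success at the earlier steps, those $s_m$ outputs are still free, so the first requirement has probability $(1-s_m/m)^2$. Given that as well, the two choices are independent and uniform among the other $m-s_m$ outputs. Therefore
$$\mathbb P\Big(\bigcap_{k\in K}A_k\Big)=\prod_{m=1}^n\Big(1-\frac{s_m}m\Big)^2\ \prod_{k\in K}p(k-s_k).\tag{2}$$

For $m\le\sqrt n$ we have $s_m=0$. For $m>\sqrt n$, since $s_m\le cr$,
$$1-\frac{s_m}m=\Big(1-\frac1m\Big)^{s_m}\big(1+O_r(m^{-2})\big).$$
As $\sum_{m>\sqrt n}m^{-2}\to0$, the first product in (2) is asymptotic to
$$\prod_{k\in K}\ \prod_{m=k+1}^n\Big(1-\frac1m\Big)^{2c}=\prod_{k\in K}\Big(\frac kn\Big)^{2c},$$
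by (1). Also $p(k-s_k)\sim k^{c-3}$. Thus, uniformly in $K$,
$$\mathbb P\Big(\bigcap_{k\in K}A_k\Big)\sim\prod_{k\in K}n^{c-3}\Big(\frac kn\Big)^{3c-3}.\tag{3}$$

**Summation.** The factorial moment $\mathbb E(Y)_r$ is the sum of these probabilities over ordered $r$-tuples of distinct integers in $(\sqrt n,n]$. Such tuples make up all but $o(n^r)$ of $\{1,\dots,n\}^r$. So (3) gives a Riemann sum, and
$$\mathbb E(Y)_r\sim\Big(n^{c-2}\int_0^1x^{3c-3}\,dx\Big)^r=\Big(\frac{n^{c-2}}{3c-2}\Big)^r.$$

For $c=2$, this says $\mathbb E(Y)_r\to4^{-r}$ for every $r$. Hence $Y\to\operatorname{Poisson}(1/4)$ in distribution.

For $c=3$, the cases $r=1,2$ give $\mathbb E(Y/n)\to1/7$ and $\mathbb E[(Y/n)^2]\to1/49$. By Chebyshev's inequality, $Y/n\to1/7$ in probability. ∎

## 5. Proof of Theorem C

A path between the root and a leaf uses exactly one output of each piece it visits. So its number of tree edges is the number of pieces $P_k$ it visits.

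Let $d_k\in\{1,2\}$ be the number of inputs of $P_k$. By the procedure of Section 3, the $d_k$ are independent and $\mathbb Ed_k=2-1/k$. Given all the $d_k$, the wiring is uniform. We can reveal it in either direction, advancing the walk as we go.

- *Downwards*, for $k=1,\dots,n$: the $d_k$ inputs of $P_k$ are matched uniformly into the $k$ free outputs above it. The downward walk is waiting at one of these, so it visits $P_k$ with probability $d_k/k$.
- *Upwards*, for $k=n,\dots,1$: the $d_k+1$ outputs of $P_k$ are matched uniformly into the $\ell-(n-k)=k+1$ free inputs below it. The upward walk is waiting at one of these, so it visits $P_k$ with probability $(d_k+1)/(k+1)$.

Each description produces a uniform wiring, because every wiring arises once and the number of options at a step does not depend on earlier choices.

In both cases, the conditional probability of visiting $P_k$, given all the $d_j$ and everything revealed so far, depends only on $d_k$. Since the $d_k$ are independent, so are the visits. Their probabilities are
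$$p_k^\downarrow=\frac{2-1/k}{k}=\frac2k-\frac1{k^2},\qquad p_k^\uparrow=\frac{3-1/k}{k+1}=\frac4{k+1}-\frac1k.$$
For either walk, $\sum_{k\le n}p_k=\lambda+o(1)$ and $\sum_{k\ge1}p_k^2<\infty$. This gives the mean and the variance. The following standard fact completes the proof. We prove it by Le Cam's termwise comparison and a shift estimate.

**Lemma 2.** *Let $S_n$ be the partial sums of independent Bernoulli variables with parameters $p_k>0$, where $\sum p_k=\infty$ and $\sum p_k^2<\infty$. If $\lambda_n=\mathbb ES_n+o(1)$, then $d_{\rm TV}(S_n,\operatorname{Poisson}(\lambda_n))\to0$.*

*Proof.* Fix $j\ge1$. Let $Z$ be an independent Poisson variable with mean $\sum_{j<k\le n}p_k$. The Bernoulli and Poisson laws of mean $p$ are at distance $p(1-e^{-p})\le p^2$, so
$$d_{\rm TV}(S_n,\,S_j+Z)\le\sum_{k>j}p_k^2.$$

The law of $Z$ is unimodal and $\mathbb EZ\to\infty$, so
$$\delta_n:=d_{\rm TV}(Z,Z+1)=\max_i\mathbb P(Z=i)\to0.$$
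Adding an independent nonnegative integer variable $V$ to $Z$ changes its law by at most $\delta_n\mathbb EV$. For large $n$, both $S_j+Z$ and $\operatorname{Poisson}(\lambda_n)$ arise in this way, with $\mathbb EV$ bounded. Hence
$$\limsup_{n\to\infty}d_{\rm TV}\big(S_n,\operatorname{Poisson}(\lambda_n)\big)\le\sum_{k>j}p_k^2.$$
Let $j\to\infty$. ∎

## 6. A by-product: the trident variance by hand

This section is not needed for the theorems. It shows that (2) also gives the leading variance constant, found by computer algebra in [1].

The derivation of (2) applies to any $K$ with $s_m<m$ for all $m$. Take $c=3$ and $n\ge3$. Then $\mathbb P(A_1)=\mathbb P(A_2)=0$, and for $k\ge3$,
$$\mathbb P(A_k)=\Big(1-\frac1k\Big)\Big(\frac{(k)_3}{(n)_3}\Big)^2=\Big(\frac kn\Big)^6+O(1/n).$$
For $3\le j<k$ with $k\ge7$,
$$\frac{\mathbb P(A_j\cap A_k)}{\mathbb P(A_j)\,\mathbb P(A_k)}=\frac{p(k-3)}{p(k)}\prod_{m=k+1}^n\Big(1-\frac9{(m-3)^2}\Big)^2=1-18\Big(\frac1k-\frac1n\Big)+O(k^{-2}).$$
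Now sum the variances and covariances. The error terms and the finitely many pairs with $k\le6$ contribute $O(\log n)$, so
$$\frac{\operatorname{Var}\chi_\ell}{\ell}\longrightarrow\frac17-\frac1{13}-36\iint_{0<x<y<1}x^6y^5(1-y)\,dx\,dy=\frac{42-18}{637}=\frac{24}{637}.$$
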